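# Persistence Barcodes versus Thin Sheets: Certifying the Topology of Multidimensional Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which topological features of a $d$-dimensional signal, observed on a grid in Gaussian noise, can be asserted with confidence when nothing is assumed about the signal. The answer depends on the homological degree $k$. Confidence statements that are valid for all signals can recover the barcode of smooth signals if and only if $|d-2k-1|\le1$. For $d=2k+1\ge3$ we determine the optimal rate, including its logarithmic factor. In the two middle degrees of an even dimension the rate is polylogarithmic, and in all other degrees the error stays bounded away from zero. In particular, the tunnels of a three-dimensional image can be certified at a polynomial rate, while its modes and cavities cannot be certified consistently. The proof rests on a stability theorem for barcodes that allows arbitrary perturbations on thin sets.

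AMS subject classification: Primary 62G15, 55N31; secondary 62C20, 62G10

## 1 Introduction

The persistence barcode of a function records the levels at which components, tunnels and cavities of its superlevel sets appear and disappear. It is stable in the sup norm [11], but the sup norm of Gaussian noise grows with the number of observations. Statistical work on barcodes of functions therefore usually smooths the data first [6, 7, 16, 20]. The resulting guarantees either concern the smoothed signal or depend on regularity assumptions.

Bauer, Munk, Sieling and Wardetzky [4] showed that this can be avoided in dimension one. Their Kolmogorov signatures give a lower confidence bound for the number of modes that is valid for *every* signal and becomes exact as the sample grows. Multiscale tests [15] have a similar property. Such statements are necessarily one-sided, because small features can never be ruled out [14].

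In higher dimensions a new difficulty appears. Raising a signal along a thin curve joins two modes at almost no cost in any integral norm, so it is unclear whether even one-sided statements remain possible. We study this in the model

$$Y_x=f(x)+\sigma\xi_x,\qquad x\in V=(\mathbb Z/n\mathbb Z)^d, \tag{1}$$

where $d\ge2$, the $\xi_x$ are independent standard normal, $\sigma>0$ is known, and $f:V\to\mathbb R$ is arbitrary. For convenience the boundary is periodic and $n$ is a power of two. Our question is: *How much of the barcode of $f$ can be certified from $Y$ without any assumption on $f$?* This is an assumption-free form of the questions on power and minimax bounds raised in [16, Section 7].

**Inference for barcodes.** Let $\mathcal B_k(f)$ be the barcode of $f$ in degree $k\in\{0,\dots,d-1\}$. Write $\mathcal A\sqsubseteq\mathcal B$ if the bars of $\mathcal A$ are contained in distinct bars of $\mathcal B$. Let $\mathcal B^\varepsilon$ denote $\mathcal B$ with every bar trimmed by $\varepsilon$ at both ends. Fix $\alpha\in(0,1/2)$. A possibly randomized estimator $\hat{\mathcal B}$ is *honest* if

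$$\mathbb P_f\big(\hat{\mathcal B}\sqsubseteq\mathcal B_k(f)\big)\ge1-\alpha\quad\text{for all }f:V\to\mathbb R .$$

The empty barcode is honest, so we also ask for accuracy when the signal happens to be smooth. Fix $\Lambda>0$ and an integer $\beta>d/2$ with $\beta\ge2$. Let $\mathcal F$ consist of the signals $f(x)=F(x/n)$, where $F$ is $1$-periodic with continuous partial derivatives up to order $\beta$, all bounded by $\Lambda$. Let $\varepsilon_n^*$ be the infimum of all $\varepsilon$ for which some honest estimator satisfies

$$\mathbb P_f\big(\mathcal B_k(f)^\varepsilon\sqsubseteq\hat{\mathcal B}\big)\ge1-\alpha\quad\text{for all }f\in\mathcal F .$$

**Theorem 1.** *We have $\varepsilon_n^*\to0$ if and only if $|d-2k-1|\le1$. More precisely, there are constants $c,C>0$ such that the following holds for all large $n$.*

*(i) If $d=2k+1$, then*
$$c\left(\frac{(\log n)^{1/(k+1)}}{n}\right)^{2/9}\le\varepsilon_n^*\le C\left(\frac{(\log n)^{1/(k+1)}}{n}\right)^{2/9}.$$

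*(ii) If $d=2k$ or $d=2k+2$, then*
$$c\,(\log n)^{-(d+2)/8}\le\varepsilon_n^*\le C\,(\log n)^{-2/(d+16)}.$$

*(iii) In all other cases $c\min(\sigma,\Lambda)\le\varepsilon_n^*\le C\sigma$, with $c$ and $C$ depending only on $d$ and $\beta$.*

The upper bounds (Theorem 8) are attained in polynomial time. The lower bounds (Theorem 9) hold even if only the length of the longest finite bar has to be certified. For comparison, sup norm stability applied to the raw data gives an honest estimator with error of order $\sigma\sqrt{\log n}$.

We do not determine the exponent of the logarithm in (ii). Our procedure also makes essential use of the known noise level.

**Middle degrees vs. outer degrees.** A bar of degree $k$ can be shortened in two ways. One can raise $f$ on a $(k+1)$-dimensional sheet that fills the cycle, or lower $f$ on a $(d-k)$-dimensional sheet that cuts it. The thinner sheet has dimension

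$$j=\min(k+1,\,d-k),$$

and the three cases of Theorem 1 are $2j=d+1$, $2j=d$ and $2j<d$.

In a box of side $\ell$, a sheet of height $\delta$ adds $\delta^2\ell^j$ to the residual sum of squares, whose random fluctuation is of order $\sigma^2\ell^{d/2}$. Faint sheets are thus visible if $2j>d$. In the borderline case $2j=d$ they become visible after evidence from many scales is pooled. The lower bounds show that suitably crumpled sheets escape every other test as well.

The rate in (i) comes from three constraints. A sheet is visible at scale $\ell\asymp\delta^{-4}$. It needs diameter $r\asymp n\sqrt\delta$ to move a critical value of a smooth signal by $\delta$. Finally, it is ruled out at all locations simultaneously once it crosses $(r/\ell)^j\asymp\log n$ boxes.

**Stability outside thin sets.** Chubet, Gardner and Sheehy [10] observed that a band $g_-\le f\le g_+$ yields a sub-barcode of $f$ through image persistence [12]. No narrow band is valid for all signals in (1). Theorem 4 shows that it is enough for the band to hold outside a set that carries no large sheet, however wild $f$ is on that set. Image persistence of thickened level sets was used for estimation in [6, 20], and scalar fields with outliers were studied in [8]. Those results assume a regular signal.

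Several other ingredients have precedents. We use the deformation technique of Federer and Fleming [17], and we check residuals as in the theory of honest confidence balls [2, 22, 23]. The lower bounds use the second moment method [21]. For $j=1$ the underlying detection problem is related to the search for a hidden path [1, 9]. Our random sheets generalize the unpredictable paths of Häggström and Mossel [19] used in [1], and the statistic in Section 4.2 is modeled on the quadratic statistic in [9].

## 2 Barcodes and signatures

**Filtrations.** Let $\mathbb T=(\mathbb R/n\mathbb Z)^d$, with distances $|x-y|$ measured in the sup norm. Let $K$ be the cubical complex on $\mathbb T$ with vertex set $V$. Its dual complex $K^*$ is its translate by $(\frac12,\dots,\frac12)$. Chains and homology have coefficients in $\mathbb Z/2$.

For $g:V\to[-\infty,\infty]$, let $K_t(g)$ be the union of the cells whose vertices all satisfy $g\ge t$. As $t$ decreases, the spaces $H_k(K_t(g))$ form a persistence module with barcode $\mathcal B_k(g)$. We write $\mathcal A\sqsubseteq\mathcal B$ if there is an injection sending each bar of $\mathcal A$ to a bar of $\mathcal B$ that contains it. The barcode $\mathcal B^\varepsilon$ consists of the nonempty intervals $\{t:t-\varepsilon,\,t+\varepsilon\in I\}$ with $I\in\mathcal B$.

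**Lemma 2** (Bauer and Lesnick [3]). *If $M'$ is a submodule or a quotient of a pointwise finite dimensional persistence module $M$, then the barcodes $\mathcal B'$ of $M'$ and $\mathcal B$ of $M$ satisfy $\mathcal B'\sqsubseteq\mathcal B$.*

**Signatures.** For real-valued $f$, the barcode $\mathcal B_k(f)$ has exactly $\binom dk$ unbounded bars. Given any barcode $\mathcal B$, discard its $\binom dk$ longest bars. Let $s_0(\mathcal B)\ge s_1(\mathcal B)\ge\cdots$ be the half-lengths of the remaining bars, padded with zeros. The numbers $s_i(f)=s_i(\mathcal B_k(f))$ are the persistence signatures of [4], here in degree $k$. We have

$$\mathcal B_k(f)^\varepsilon\sqsubseteq\hat{\mathcal B}\sqsubseteq\mathcal B_k(f)\quad\Longrightarrow\quad s_i(f)-\varepsilon\le s_i(\hat{\mathcal B})\le s_i(f)\ \text{ for all }i. \tag{2}$$

**Boxes.** For a power of two $\ell$, the *$\ell$-boxes* are the sets $z+\{0,\dots,\ell-1\}^d$ with $z\in\ell\mathbb Z^d$. They partition $V$. Two $\ell$-boxes are *neighbors* if their distance is at most $6\ell$, and connectedness of a family of boxes refers to this relation. A box has at most $\Delta=13^d$ neighbors.

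Unless stated otherwise, $c$ and $C$ denote positive constants that do not depend on $n$ or $f$ and may change from line to line.

## 3 Stability outside thin sets

**Definition 3** (Thin sets). A set $B\subset V$ is *$(q,R)$-thin* if every $q$-chain $\gamma$ of $K$ or $K^*$ supported within distance $1$ of $B$ can be written as $\gamma=\gamma'+\partial w$, where $\gamma'$ and $w$ are chains of the same complex and $\gamma'$ is supported within distance $R$ of $\operatorname{supp}\partial\gamma$. If $\partial\gamma=0$, this means $\gamma'=0$.

Given $g_-\le g_+$ with values in $[-\infty,\infty]$, we erode the lower function and dilate the upper one:

$$g_-^R(x)=\min_{|y-x|\le R+1}g_-(y),\qquad g_+^R(x)=\max_{|y-x|\le R+1}g_+(y).$$

Put $I_t=K_t(g_-^R)$ and $O_t=K_t(g_+^R)$, so that $I_t\subset O_t$. Let $\mathcal B_k(g_-,g_+;R)$ be the barcode of the module $t\mapsto\operatorname{im}\big(H_k(I_t)\to H_k(O_t)\big)$.

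**Theorem 4** (Stability). *Suppose that $g_-\le f\le g_+$ on $V\setminus B$, where $B$ is both $(k+1,R)$-thin and $(d-k,R)$-thin. Then $\mathcal B_k(g_-,g_+;R)\sqsubseteq\mathcal B_k(f)$.*

*Proof.* Let $P_t$ consist of the cells of $K_t(g_-)$ that have no vertex in $B$. Then $P_t\subset K_t(f)$ and $P_t\subset K_t(g_-)\subset O_t$.

*(a) Every $k$-cycle $z$ in $I_t$ is homologous in $K_t(g_-)$ to a cycle in $P_t$.*

Let $\mathcal C$ be the set of $k$-cells with a vertex in $B$. We seek a $(k+1)$-chain $w$ in $K_t(g_-)$ such that $z+\partial w$ vanishes on $\mathcal C$. By linear algebra, $w$ exists provided that $\varphi(z)=0$ for every $k$-cochain $\varphi$ supported on $\mathcal C$ whose coboundary $\partial^*\varphi$ vanishes on $K_t(g_-)$.

Regard such a $\varphi$ as a $(d-k)$-chain of $K^*$. Its boundary corresponds to $\partial^*\varphi$. The dual of a cell lies within distance $\frac12$ of each vertex of that cell. Hence the chain lies within $\frac12$ of $B$, and its boundary lies within $\frac12$ of the vertices with $g_-<t$.

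Thinness gives $\varphi=\varphi'+\partial^*\psi$, where every vertex of every cell in the support of $\varphi'$ is within $R+1$ of a vertex with $g_-<t$. No such cell belongs to $I_t$. Therefore $\varphi(z)=\varphi'(z)+\psi(\partial z)=0$.

*(b) A $k$-cycle $z$ in $P_t$ that bounds in $K_t(f)$ also bounds in $O_t$.*

Write $z=\partial(\gamma+\gamma_0)$ in $K_t(f)$, where $\gamma$ collects the cells with a vertex in $B$. Both $z$ and $\gamma_0$ lie in $K_t(g_+)$, and so does $\partial\gamma=z+\partial\gamma_0$. Thinness gives a chain $\gamma'$ with $\partial\gamma'=\partial\gamma$ that is supported within $R$ of $K_t(g_+)$, and hence in $O_t$. Then $z=\partial(\gamma'+\gamma_0)$ in $O_t$.

Now let $M'_t$ and $M''_t$ be the images of $H_k(P_t)$ in $H_k(K_t(f))$ and in $H_k(O_t)$. Then $M'$ is a submodule of the persistent homology of $f$. By (b), $M''$ is a quotient of $M'$. By (a), the image of $H_k(I_t)\to H_k(O_t)$ is a submodule of $M''$. Lemma 2 completes the proof. ∎

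To recognize thin sets we use the deformation of Federer and Fleming [17] in a local form; compare [13, Chapter 3]. Consider the cubical grid on $\mathbb T$ whose mesh $\ell\le n/4$ is a power of two. For a face $F$ of this grid, let $\operatorname{st}F$ be the union of the relative interiors of the faces containing $F$.

**Lemma 5.** *There is $c_1=c_1(d)>0$ with the following property. Let $1\le q\le d$, and let $E\subset\mathbb T$ be a finite union of polytopes of dimension at most $q$. Call a $q$-face $F$ full if $\operatorname{vol}_q(E\cap\operatorname{st}F)\ge c_1\ell^q$. Then there is a continuous map $\Phi$ from $E$ into the union of the $(q-1)$-skeleton and the full faces, such that $\Phi(x)$ lies in every closed face containing $x$.*

*Proof.* Set $E_d=E$. Suppose that $E_m$ is a polyhedral set in the $m$-skeleton, with $m>q$. In each $m$-face $G$, project $E_m$ radially onto $\partial G$ from a point $y\notin E_m$ in the concentric cube of half the size.

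At $x$, this projection stretches $q$-volume by at most $C(\ell/|x-y|)^q$. Since $q<m$, the average of this factor over $y$ is bounded. We can therefore choose $y$ so that the volume of the part of $E_m$ interior to $G$ grows by at most a factor $C$. Let $E_{m-1}$ be the image of $E_m$.

A point that lands in $\operatorname{st}F$ came from $\operatorname{st}F$. Hence $\operatorname{vol}_q(E_q\cap F)\le C\operatorname{vol}_q(E\cap\operatorname{st}F)$ for every $q$-face $F$. If $c_1<1/C$ and $F$ is not full, some interior point of $F$ is missed by $E_q$, and we project from it onto $\partial F$. Let $\Phi$ be the composition of all these projections. ∎

**Proposition 6.** *There are constants $\theta\in(0,1)$ and $C_0$, depending only on $d$, with the following property. Given $B\subset V$, call an $\ell$-box heavy if it contains more than $\theta\ell^j$ points of $B$. If there is no connected family of $N$ heavy boxes and $R=C_0\ell N^{1/j}\le n/4$, then $B$ is $(q,R)$-thin for all $j\le q\le d$.*

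*Proof.* Let $\gamma$ be a $q$-chain as in Definition 3, and let $Z_s$ be the closed $s$-neighborhood of $\operatorname{supp}\partial\gamma$. Apply Lemma 5 with mesh $\ell$ to $E=\operatorname{supp}\gamma$.

The set $E\cap\operatorname{st}F$ lies within distance $1$ of points of $B$ that belong to boundedly many boxes, all within $2\ell$ of $F$. If none of these boxes is heavy, its volume is at most $C\theta\ell^j\le C\theta\ell^q$. So for small $\theta$, every full face is within $2\ell$ of a heavy box.

Boxes assigned in this way to two intersecting faces are equal or neighbors, and each box is assigned to boundedly many faces. Hence a connected union of full faces contains at most $CN$ of them.

Let $E'$ be the union of the $(q-1)$-skeleton and the full faces. The straight-line homotopy from the inclusion to $\Phi$ keeps $\operatorname{supp}\partial\gamma$ inside $Z_\ell$, and $\Phi$ maps it into the subcomplex formed by the faces of $E'$ contained in $Z_\ell$. By cellular homology, the class of $\gamma$ in $H_q(\mathbb T,Z_\ell)$ is thus represented by a sum of full faces with boundary in $Z_\ell$.

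Split this sum into its connected components $\gamma_i$. Their supports are disjoint, so each $\partial\gamma_i$ lies in $Z_\ell$. Each $\gamma_i$ has volume at most $CN\ell^q$.

Apply Lemma 5 to each $\operatorname{supp}\gamma_i$ separately, with a mesh $\ell'$ that is a sufficiently large multiple of $\ell N^{1/j}$. Because $q\ge j$, no face is full. So $\gamma_i$ is deformed into a $(q-1)$-dimensional complex, and its class vanishes in $H_q(\mathbb T,Z_{\ell+\ell'})$.

Consequently $\gamma$ vanishes in cellular homology relative to the smallest subcomplex of $K$, respectively $K^*$, that contains $Z_{\ell+\ell'}$. This subcomplex lies in $Z_{\ell+\ell'+1}$, which is contained in $Z_R$ if $C_0$ is large. ∎

For smooth signals, the cost of erosion and dilation is only quadratic in the radius.

**Lemma 7.** *Let $f\in\mathcal F$, let $\|\hat f-f\|_\infty\le\eta$ on $V$, and let $\delta\ge0$ and $R\ge1$. Then*
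$$\mathcal B_k(f)^\varepsilon\sqsubseteq\mathcal B_k(\hat f-\delta,\hat f+\delta;R)\qquad\text{for}\qquad\varepsilon=\delta+\eta+C(R/n)^2+C/n .$$

*Proof.* Regard $f$ as a function on $\mathbb T$. Its Hessian has norm at most $\mu=d\Lambda/n^2$. Let $\Psi(x)=x+\nabla f(x)/\mu$ and $g=\|\nabla f(x)\|_2$. By Taylor's formula, $f\ge f(x)$ on the segment from $x$ to $\Psi(x)$, and

$$f(\Psi x)\ge f(x)+g^2/(2\mu),\qquad\|\nabla f(\Psi x)\|_2\le2g .$$

Put $\varrho=\sqrt d\,(R+2)$. On the Euclidean ball of radius $\varrho$ around $\Psi x$,

$$f\ge f(x)+g^2/(2\mu)-2g\varrho-\mu\varrho^2/2\ge f(x)-3\mu\varrho^2 .$$

On the ball of the same radius around $x$,

$$f\le f(x)+g\varrho+\mu\varrho^2/2\le f(\Psi x)+\mu\varrho^2 .$$

With $\varepsilon_1=\delta+\eta+3\mu\varrho^2$, it follows that $\Psi$ maps $\{f\ge t+\varepsilon_1\}$ into $I_t$, and $O_t$ into $\{f\ge t-\varepsilon_1\}$.

The oscillation of $f$ on a cell is at most $d\Lambda/n$. For $\varepsilon=\varepsilon_1+d\Lambda/n$ we thus obtain maps

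$$K_{t+\varepsilon}(f)\xrightarrow{\ \Psi\ }I_t\hookrightarrow O_t\xrightarrow{\ \Psi\ }K_{t-\varepsilon}(f),$$

compatible with the inclusions in $t$. Their composition is homotopic to the inclusion, since superlevel sets of $f$ are preserved along the segments above. The image of the inclusion in homology has barcode $\mathcal B_k(f)^\varepsilon$. By the factorization, it is a quotient of a submodule of $\operatorname{im}(H_k(I_t)\to H_k(O_t))$. Apply Lemma 2. ∎

## 4 Statistical perspective

**Theorem 8.** *In each case of Theorem 1 there is an estimator that is honest for every $n$ and attains the stated upper bound for large $n$.*

We first split the data, as in [23]. Draw an independent copy $\xi'$ of the noise and put $Y'=Y+\sigma\xi'$ and $Y''=Y-\sigma\xi'$. These are independent observations of $f$ with noise level $\bar\sigma=\sqrt2\,\sigma$.

Let $\hat f$ be a pilot estimate computed from $Y'$. Honesty will hold for *any* pilot, so a poor choice of bandwidth can only cost power. For accuracy we need that, uniformly over $\mathcal F$ and with probability tending to one,

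$$\|\hat f-f\|_\infty\le\bar\sigma\,n^{-d/4}. \tag{3}$$

Least squares polynomials of degree less than $\beta$ on boxes of side of order $n^{2\beta/(2\beta+d)}$ have sup norm error $O(n^{-\beta d/(2\beta+d)}\sqrt{\log n})$ with probability tending to one; see [24]. This gives (3), since $\beta>d/2$.

From now on we condition on $Y'$ and write $u=f-\hat f$. We use $Y''$ to construct a band $g_\pm$ and report

$$\hat{\mathcal B}=\mathcal B_k(g_-,g_+;R)$$

with a deterministic radius $R$. If $R>n/4$, which happens only for small $n$, we report the empty barcode.

### 4.1 Checking residuals in boxes

This subsection treats cases (i) and (iii). Fix a power of two $\ell$, and set

$$\tau=10(2e^2\Delta)^2,\qquad N=\lceil\log(n^{d+1}/\alpha)\rceil,\qquad\delta^2=2\tau\theta^{-1}\bar\sigma^2\ell^{d/2-j},\qquad R=C_0\ell N^{1/j}.$$

*Reject* an $\ell$-box $Q$ if

$$X_Q=\bar\sigma^{-2}\sum_{x\in Q}(Y''_x-\hat f(x))^2-\ell^d>\tau\ell^{d/2},$$

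and *accept* it otherwise. Call a box *unreliable* if it belongs to a connected family of $N$ boxes of which at least $N/2$ are rejected. Put $g_\pm=\pm\infty$ on unreliable boxes and $g_\pm=\hat f\pm\delta$ elsewhere.

The variables $X_Q$ are independent, with mean $e_Q=\bar\sigma^{-2}\sum_Qu^2$ and variance $2\ell^d+4e_Q$. Chebyshev's inequality gives

$$\begin{aligned}\mathbb P(Q\text{ accepted})&\le10/\tau&&\text{if }e_Q\ge2\tau\ell^{d/2},\\ \mathbb P(Q\text{ rejected})&\le10/\tau&&\text{if }e_Q\le\ell^{d/2}.\end{aligned}\tag{4}$$

There are at most $n^d(e\Delta)^N$ connected families of $N$ boxes, by the standard count of connected subgraphs of a graph with degrees at most $\Delta$. Suppose that boxes are marked independently, each with probability at most $10/\tau$. Then the probability that some such family has at least $N/2$ marked members is at most

$$n^d(e\Delta)^N\,2^N(10/\tau)^{N/2}=n^de^{-N}\le\alpha/n. \tag{5}$$

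**Honesty.** Let $f$ be arbitrary, and let $B$ be the set of vertices in reliable boxes at which $|u|>\delta$. The band holds outside $B$. A box that is heavy for $B$ is reliable and satisfies

$$e_Q>\theta\ell^j\delta^2/\bar\sigma^2=2\tau\ell^{d/2}.$$

Mark a box if it is accepted and $e_Q\ge2\tau\ell^{d/2}$. A connected family of $N$ heavy boxes has fewer than $N/2$ rejected members, since its members are reliable. So it has more than $N/2$ marked members. By (4) and (5), such a family exists with probability at most $\alpha$. If none exists, Proposition 6 and Theorem 4 give $\hat{\mathcal B}\sqsubseteq\mathcal B_k(f)$.

**Accuracy.** Let $f\in\mathcal F$ and assume (3). Then $e_Q\le\ell^dn^{-d/2}\le\ell^{d/2}$ for all $Q$. Now mark the rejected boxes. By (4) and (5), all boxes are reliable with probability at least $1-\alpha/n$. Lemma 7 then applies with

$$\varepsilon=\delta+C(\ell N^{1/j}/n)^2+O(n^{-1/2}).$$

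In case (i) we have $j=k+1$ and $\delta\asymp\ell^{-1/4}$. Choosing $\ell\asymp(n/N^{1/j})^{8/9}$ gives $\varepsilon\le C(N^{1/j}/n)^{2/9}$. In case (iii), the choice $\ell=1$ gives $\varepsilon=2(\tau/\theta)^{1/2}\sigma+o(1)$.

### 4.2 Pooling scales in the borderline case

Now let $d=2j$. Let $D$ be the set of powers of two $\ell\le\sqrt n$, and let $m=|D|\asymp\log n$. Define

$$Z_x=\mathbf 1\{|Y''_x-\hat f(x)|>\bar\sigma\}-\mathbb P(|\xi_0|>1).$$

These variables are independent, with variance at most one. The function $t\mapsto\mathbb P(|\xi_0+t|>1)$ is even and increasing in $|t|$. Its second derivative is positive at zero and bounded by one. Hence the means $\vartheta_x=\mathbb EZ_x$ satisfy

$$c\min(1,u(x)^2/\bar\sigma^2)\le\vartheta_x\le\min(1,u(x)^2/\bar\sigma^2). \tag{6}$$

Consider the matrix and the statistic

$$G_{xy}=\sum_{\ell\in D}\ell^{-j}\,\mathbf 1\{x,y\text{ lie in the same }\ell\text{-box}\},\qquad T=\sum_{x\ne y}G_{xy}Z_xZ_y+\sum_xG_{xx}Z_x .$$

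The matrix $G$ is positive semidefinite, with $G_{xx}\le2$ and operator norm at most $\sum_{\ell\in D}\ell^j\le2n^{j/2}$. If the smallest box containing both $x$ and $y$ has side $\ell$, then $G_{xy}\le2\ell^{-j}$. Since $d=2j$, this gives $\sum_yG_{xy}^2\le4m$.

Put $\mathcal E=\vartheta^{\mathsf T}G\vartheta$ and $b=n^j\sqrt m$. As $0\le\vartheta_x\le1$, we have $\mathbb ET\ge\mathcal E$. Split $T-\mathbb ET$ into its linear and quadratic parts in $Z-\vartheta$. These are uncorrelated, and so

$$\operatorname{Var}T\le\sum_x\big(2(G\vartheta)_x+2\big)^2+2\sum_{x\ne y}G_{xy}^2\le16\,b\,\mathcal E+16\,b^2. \tag{7}$$

Here we used $\|G\vartheta\|_2^2\le2n^{j/2}\mathcal E$.

Set

$$\tau=48/\alpha,\qquad\delta=\bar\sigma\,m^{-1/(j+8)},\qquad R=C_*\,n\,m^{-1/(2j+16)},$$

where $C_*$ is a large constant. If $T\le\tau b$, put $g_\pm=\hat f\pm\delta$. Otherwise report the empty barcode.

**Honesty.** Let $f$ be arbitrary. If $\mathcal E\ge2\tau b$, then (7) and Chebyshev's inequality give $\mathbb P(T\le\tau b)\le48/\tau=\alpha$.

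Suppose instead that $\mathcal E<2\tau b$. Let $B=\{|u|>\delta\}$, and let $N_\ell$ be the number of heavy $\ell$-boxes. By (6),

$$2\tau b>\mathcal E=\sum_{\ell\in D}\ell^{-j}\sum_Q\Big(\sum_{x\in Q}\vartheta_x\Big)^2\ge c\,(\delta/\bar\sigma)^4\sum_{\ell\in D}\ell^jN_\ell .$$

So some $\ell\in D$ satisfies $\ell^jN_\ell\le Cn^jm^{4/(j+8)-1/2}$. For this $\ell$,

$$C_0\,\ell\,(N_\ell+1)^{1/j}\le Cn\,m^{-1/(2j+16)}+C_0\sqrt n\le R$$

if $C_*$ is large enough. Proposition 6 with $N=N_\ell+1$ and Theorem 4 give $\hat{\mathcal B}\sqsubseteq\mathcal B_k(f)$.

**Accuracy.** Let $f\in\mathcal F$ and assume (3). Then $\vartheta_x\le n^{-j}$, so $\mathcal E\le\mathbb ET\le4n^j\le b$ for large $n$. By (7),

$$\mathbb P(T>\tau b)\le32/(\tau-1)^2\le\alpha/2 .$$

On the complementary event, Lemma 7 applies with $\varepsilon\le Cm^{-1/(j+8)}\le C(\log n)^{-2/(d+16)}$. This completes the proof of Theorem 8. ∎

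## 5 Random sheets

We now show that a sheet which shortens a bar can be hidden from every test. Let $\rho_n$ denote the lower bound in the relevant case of Theorem 1, without its constant $c$.

**Theorem 9.** *There are a smooth signal $f_*\in\mathcal F$, sampled from the same function for all $n$, and a constant $c>0$ with the following property. If a possibly randomized statistic $\hat s$ satisfies $\mathbb P_f(\hat s\le s_0(f))\ge1-\alpha$ for all $f:V\to\mathbb R$, then*
$$\mathbb P_{f_*}\big(\hat s\le s_0(f_*)-c\rho_n\big)\ge1-\alpha-o(1),$$
*where the $o(1)$ term does not depend on $\hat s$. In case (iii), $c$ depends only on $d$ and $\beta$.*

Apply this to $\hat s=s_0(\hat{\mathcal B})$. By (2) and $\alpha<1/2$, it yields the lower bounds of Theorem 1. We first construct the perturbed signals and then estimate how much two of them overlap.

**The signals.** Let $p=d-j\ge1$. Write points of $\mathbb T$ as $(u,v)$, with $u\in[-n/2,n/2)^j$ and $v\in(\mathbb R/n\mathbb Z)^p$.

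Fix a smooth function $\psi$ on $[0,\infty)$ that equals $s^2$ near $0$, increases strictly to $\psi(1/8)=1$, decreases strictly to $\psi(1/4)=-1/4$, and is constant afterwards. Put

$$f_0(u,v)=a\,\psi(\|u\|_2/n),$$

where $a=c(d,\beta)\Lambda$ is so small that $f_0\in\mathcal F$.

Let $0<\delta\le c\,a$. Choose $r=\lceil Cn\sqrt{\delta/a}\,\rceil$ such that $f_0\ge\delta$ whenever $r\le\|u\|_2\le n/8+2\sqrt d$. Let $J=[-r,r]^j$. For small $c$ and large $n$, we have $3^d\delta\le a/16$, and $0\le f_0\le a/16$ whenever $u\in J$.

Let $\phi:\mathbb R^j\to\mathbb R^p$ be Lipschitz with constant at most $C_1$, and define the tube

$$W=\{(u,v)\in V:\ u\in J,\ |v-\phi(u)|\le2+2C_1\}.$$

Let $\Pi\subset V$ be a set of *pits*, no two of which are at distance $1$. Put

$$f_1=f_0+\delta\,\zeta\,\mathbf 1_W,\qquad\zeta=1-3^d\,\mathbf 1_\Pi .$$

Random pits will make the perturbation vanish on average. The next lemma shows that they do not destroy the sheet.

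**Lemma 10.** *For large $n$, in degree $j-1$,*
$$s_0(f_0)\ge a/2-C/n\qquad\text{and}\qquad s_0(f_1)\le(a-\delta)/2 .$$
*The same bounds hold for $-f_0$ and $-f_1$ in degree $d-j$.*

*Proof.* The set $U=\{f_0\ge a/3\}$ is the product of a spherical shell and a $p$-torus. By the Künneth formula, the kernel of $H_{j-1}(U)\to H_{j-1}(\mathbb T)$ is spanned by the class of the sphere $S=\{\|u\|_2=n/8\}\times\{0\}$.

This sphere lies in $K_{a-C/n}(f_0)$. It does not bound in $\{f_0>0\}$, which contains $K_{C/n}(f_0)$, but it bounds in $\mathbb T$. So $f_0$ has a finite bar containing $[C/n,a-C/n]$, which proves the first bound.

Next, $|f_1|\le a/8$ on $W$. Hence $-a/4\le f_1\le a$ and

$$K_{a/2}(f_1)\subset U\subset K_\delta(f_1).$$

We claim that $S$ bounds in $K_\delta(f_1)$. Let $\Gamma\subset\mathbb T$ be the graph of $\phi$ over the disc $\|u\|_2\le n/8$. Its boundary is homotopic to $S$ in $U$. By cellular approximation there is a $j$-chain $\gamma$, formed by faces of cells that meet $\Gamma$, such that $\partial\gamma$ lies in $U$ and is homologous there to $S$.

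Let $x\in\Pi\cap W$ be a vertex of $\gamma$, and let $\gamma_x$ be the sum of the cells of $\gamma$ containing $x$. Since $x\notin U$, the boundary $\partial\gamma_x$ lies on the $(d-1)$-sphere $\partial(x+[-1,1]^d)$. It bounds there because $j<d$. (For $j=1$ it consists of an even number of points.) Replace $\gamma_x$ by such a filling, which contains no pit. No cell contains two pits, so these replacements do not interfere with each other.

All vertices of the resulting chain are within distance $2$ of $\Gamma$, and none belongs to $\Pi\cap W$. Those with $u\in J$ lie in $W$, where $f_1=f_0+\delta\ge\delta$. The others satisfy $f_1=f_0\ge\delta$. This proves the claim.

Thus every class at level $a/2$ that dies in $\mathbb T$ has already died at level $\delta$. A finite bar of $f_1$ containing $a/2$ therefore lies in $(\delta,a]$. Every other finite bar lies in $(a/2,a]$ or in $[-a/4,a/2)$. All these intervals have length at most $a-\delta$.

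For the last assertion we use duality of cubical filtrations on the torus [5, Sections 3 and 4.2]. It states that the finite bars of $-g$ in degree $d-j$ have the same lengths as the finite bars in degree $j-1$ of the filtration

$$K_t^*(g)=\bigcup_{g(x)\ge t}\big(x+[-\tfrac12,\tfrac12]^d\big).$$

The set $K_t^*(g)$ contains $K_t(g)$ and lies within distance $\frac12$ of it. So all inclusions used above also hold for $K_t^*$. ∎

**The prior.** Attach independent uniform labels to the vertices. Declare $x$ a pit if its label is the smallest in $x+\{-1,0,1\}^d$. Then no two pits are at distance $1$, and $\mathbb E\zeta_x=0$. Within each residue class modulo $4$, the variables $\zeta_x$ are independent.

Choose a power of two $\ell\le n/2$ and weights $\kappa_\lambda\in(0,1]$, indexed by the powers of two $\lambda\le\ell$, with $\sum_\lambda\kappa_\lambda\le C(d)$. Let $\chi(u)=\prod_i(1-|u_i|)_+$, and define

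$$\phi(u)=v_0+\sum_{\lambda\le\ell}\kappa_\lambda\lambda\sum_{z\in\lambda\mathbb Z^j}\omega_{\lambda,z}\,\chi\Big(\frac{u-z}\lambda\Big).$$

Here $v_0$ is uniform on $[0,n)^p$, the $\omega_{\lambda,z}$ are uniform on $[-1,1]^p$, and all variables are independent of each other and of the pits. The map $\phi$ has Lipschitz constant at most $C_1=C_1(d)$, and

$$|\phi-v_0|\le h:=\sum_{\lambda\le\ell}\kappa_\lambda\lambda .$$

Put $C_2=4+4C_1$. For a second map $\phi'$, let $X$ count the points $u\in J\cap\mathbb Z^j$ at which $\phi(u)$ and $\phi'(u)$ are within distance $C_2$ in $(\mathbb R/n\mathbb Z)^p$.

**Lemma 11.** *For a suitable $C=C(d)$, let*
$$A_1=C\sum_{\lambda\le\ell}\lambda^j(\kappa_\lambda\lambda)^{-p},\qquad A_2=C\,r^j(\kappa_\ell\ell)^{-p}.$$
*If $0\le tA_1\le1/2$, then $\mathbb E[e^{tX}\mid v_0]\le e^{2tA_2}$ for every fixed $\phi'$.*

*Proof.* Condition on $v_0$. Fix $u_1,\dots,u_m\in J\cap\mathbb Z^j$, and let $E_i$ be the event that $u_i$ is counted by $X$. Let $\varrho$ be the distance from $u_m$ to $\{u_1,\dots,u_{m-1}\}$, with $\varrho=\infty$ if $m=1$.

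Suppose that $\varrho\ge2$. Let $\lambda$ be the largest power of two not exceeding $\min(\varrho/2,\ell)$, and let $z\in\lambda\mathbb Z^j$ be nearest to $u_m$. The function $\chi((\cdot-z)/\lambda)$ is at least $2^{-j}$ at $u_m$ and vanishes at all earlier points. So $E_1,\dots,E_{m-1}$ do not depend on $\omega_{\lambda,z}$. Integrating out this variable gives

$$\mathbb P(E_1\cap\dots\cap E_m)\le C(\kappa_\lambda\lambda)^{-p}\,\mathbb P(E_1\cap\dots\cap E_{m-1}).$$

If $\varrho<2$, we use the factor $1$ instead.

Now sum over $u_m$. At most $(m-1)3^j$ points have $\varrho<2$. A value $\lambda<\ell$ forces $\varrho<4\lambda$, so it occurs for at most $(m-1)(9\lambda)^j$ points. The value $\lambda=\ell$ occurs for at most $(2r+1)^j$ points. Summing also over $u_1,\dots,u_{m-1}$ yields

$$\mathbb EX^m\le\big(A_2+(m-1)A_1\big)\,\mathbb EX^{m-1}.$$

By the binomial series,

$$\mathbb Ee^{tX}\le\sum_{m\ge0}\frac{t^m}{m!}\prod_{i=0}^{m-1}(A_2+iA_1)=(1-tA_1)^{-A_2/A_1}\le e^{2tA_2}.\qquad∎$$

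*Proof of Theorem 9.* Either $k=j-1$ or $k=d-j$. In the first case take $f_*=f_0$. In the second take $f_*=-f_0$ and negate all signals below.

Let $\bar{\mathbb P}$ be the average of $\mathbb P_{f_1}$ over the prior. Let primes denote an independent copy of the prior. The Gaussian second moment identity reads

$$1+\chi^2(\bar{\mathbb P},\mathbb P_{f_0})=\mathbb E\exp\Big(\frac{\delta^2}{\sigma^2}\sum_{x\in W\cap W'}\zeta_x\zeta'_x\Big).$$

Condition on $W$ and $W'$. The products $\zeta_x\zeta'_x$ are bounded and centered, and they are independent within each residue class modulo $4$. Apply Hölder's inequality over the $4^d$ classes and then Hoeffding's lemma. This bounds the conditional expectation by $\exp(C(\delta/\sigma)^4|W\cap W'|)$.

Since $|W\cap W'|\le CX$, this is at most $e^{tX}$ with $t=C(\delta/\sigma)^4$. Moreover, $X=0$ unless $v_0$ and $v_0'$ are within distance $2h+C_2$ on the torus. Lemma 11 therefore gives

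$$\chi^2(\bar{\mathbb P},\mathbb P_{f_0})\le\big(C(h+1)/n\big)^p\,e^{2tA_2}\qquad\text{whenever }tA_1\le1/2. \tag{8}$$

Take $\delta=c_0\rho_n$ with a small constant $c_0$. We show that (8) tends to zero in each case.

*Case (i): $j=p+1$.* Let $\kappa_\lambda=(\lambda/\ell)^{1/(2p)}$. Then $h\le C\ell$ and

$$A_1=C\sum_{\lambda\le\ell}(\lambda\ell)^{1/2}\le C\ell .$$

So we can choose $\ell\asymp\delta^{-4}$ with $tA_1\le1/2$. With constants independent of $c_0$,

$$tA_2\le C(r/\ell)^j\le C(n\delta^{9/2})^j=Cc_0^{9j/2}\log n .$$

Also $h/n\le Cc_0^{-4}n^{-1/9}$. Hence (8) is $O(n^{-p/9+Cc_0^{9j/2}})$, which tends to zero for small $c_0$.

*Case (ii): $j=p$.* Let $r/2<\ell\le r$ and $\kappa_\lambda=1/\log n$. Then $A_1,A_2\le C(\log n)^{j+1}$ and $h=O(n/\log n)$. As $\delta^4=c_0^4(\log n)^{-(j+1)}$, both $tA_1$ and $tA_2$ are at most $1/2$ for small $c_0$.

*Case (iii): $j<p$.* Let $r/2<\ell\le r$ and $\kappa_\lambda=\lambda^{-1/(2p)}$. Since $j-p+\frac12<0$, we have $A_1,A_2\le C(d)$, while $h=O(n^{1-1/(2p)})$. With $\delta=c_0\min(\sigma,\Lambda)$ and $c_0=c_0(d,\beta)$ small, $tA_1$ and $tA_2$ are again at most $1/2$.

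Thus the total variation distance between $\bar{\mathbb P}$ and $\mathbb P_{f_0}$ tends to zero in all cases. By Lemma 10 and the assumption on $\hat s$,

$$\bar{\mathbb P}\big(\hat s\le(a-\delta)/2\big)\ge1-\alpha .$$

The same event has probability at least $1-\alpha-o(1)$ under $\mathbb P_{f_0}$. Finally, $\delta n\to\infty$, so Lemma 10 gives $(a-\delta)/2\le s_0(f_0)-\delta/4$ for large $n$. ∎

Theorems 8 and 9 together prove Theorem 1.

## 6 Computing certified barcodes

The estimator of Section 4 is computed in four steps.

1. Split $Y$ into $Y'$ and $Y''$, and fit a pilot $\hat f$ to $Y'$.
2. Check the residuals $Y''-\hat f$ as in Section 4.1 or 4.2 to obtain the band $g_\pm$.
3. Erode $g_-$ and dilate $g_+$ by the radius $R+1$.
4. Return the barcode of $\operatorname{im}(H_k(I_t)\to H_k(O_t))$.

The statistics $X_Q$ and $T$ are obtained from sums of residual terms over boxes. The unreliable boxes can be found by listing the connected families of $N$ boxes. There are polynomially many of these, since $N=O(\log n)$. The last step is a matrix reduction on $O(n^d)$ cells [12], as is ordinary persistence [18]. For fixed $d$ and $\alpha$, the whole procedure therefore runs in time polynomial in $n$.

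The quantities $\ell$, $\delta$ and $R$ depend only on $n$, $d$, $k$, $\sigma$ and $\alpha$, so none of them has to be selected from the data. We have not optimized the constants or the running time, and both would need improvement for practical use.
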